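\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\modelL}{\mathrm{L}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dih}{\mathrm{Dih}}
\DeclareMathOperator{\hol}{hol}
\newcommand{\modn}[1]{\equiv_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Permutation of Weierstrass points in $\H(2)$]{Permutation of Weierstrass points in $\H(2)$ via an invariant graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
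Gutiérrez-Romo and Pardo proved that the affine group of a Veech surface of discriminant $D$ in $\H(2)$ acts on the Weierstrass points through $\Dih_4$, $\Dih_5$ or $\Dih_6$, according to whether $D \modn{4} 0$, $D \modn{8} 5$ or $D \modn{8} 1$. We give a short proof of this theorem. It uses neither the classification of Teichmüller curves in $\H(2)$ nor the spin invariant, it treats arithmetic and non-arithmetic surfaces together, and it needs no separate computation for small discriminants.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the action of the affine group of a genus two translation surface on its Weierstrass points. The stratum $\H(2)$ consists of the pairs $X = (X,\omega)$ in which $X$ is a Riemann surface of genus two and $\omega$ is an Abelian differential with a double zero. The orientation-preserving homeomorphisms of $X$ that are affine in the flat charts form a group $\Aff(X)$. When their derivatives form a lattice in $\SL(2,\RR)$, one calls $X$ a \emph{Veech surface}. Such a surface is an eigenform for real multiplication by a quadratic order, whose discriminant $D$ is the \emph{discriminant} of $X$ \cite{McM03,McM05}.

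One of the six Weierstrass points of $X$ is the zero of $\omega$. The other five, $w_1,\dots,w_5$, are called \emph{regular}. On a non-arithmetic Veech surface they are the only regular points with finite $\Aff(X)$-orbit, by a theorem of Möller~\cite{Mol}. Let $G(X) \leqslant \Sym_5$ be the group of permutations of $w_1,\dots,w_5$ induced by $\Aff(X)$. We write $\Dih_n$ for the dihedral group with $2n$ elements and $\modn{m}$ for congruence modulo $m$. Our purpose is to give a simpler proof of the following result of Gutiérrez-Romo and Pardo \cite[Theorem~1.1]{GP21}.

\begin{thm}\label{thm:main}
For every Veech surface $X \in \H(2)$ of discriminant $D$,
\begin{itemize}
\item $G(X) \cong \Dih_4$ when $D \modn{4} 0$;
\item $G(X) \cong \Dih_5$ when $D \modn{8} 5$; and
\item $G(X) \cong \Sym_3 \times \Sym_2 \cong \Dih_6$ when $D \modn{8} 1$.
\end{itemize}
\end{thm}

\subsubsection*{The invariant graph}
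The three groups have a common source. Reduced modulo~$2$, the area form of $X$ defines an invariant graph on $w_1,\dots,w_5$ in which every degree is even. Up to taking complements, a nontrivial graph of this kind on five vertices is a square, a pentagon or a triangle. We show that $G(X)$ is its full automorphism group. This graph replaces the three arguments that bound $G(X)$ from above in \cite[Section~5]{GP21}: one for square discriminants, one for the other quadratic residues modulo $8$, and one for $D \modn{8} 5$.

\subsubsection*{Generators}
A few more lines recover another conclusion of \cite{GP21}.

\begin{cor}\label{cor:main}
The permutations induced by affine multitwists generate $G(X)$.
\end{cor}

The least number of multitwists needed is determined in \cite[Corollary~1.2]{GP21}. We do not reprove that refinement.

\subsection*{Related results}
The proof in \cite{GP21} rests on McMullen's theorem that discriminant and spin classify the Teichmüller curves in $\H(2)$, and on his formula for the spin \cite{McM05}. It treats $D = 9$ and $D = 33$ by explicit cylinder computations. The same authors later settled the analogous problem for Prym eigenforms \cite{GP24}. We take from \cite{GP21} the use of the horizontal and vertical twists of an L-shaped surface, and we redo that computation in Section~\ref{sec:twists}.

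The closest other work is that of Le Fils~\cite{LF}, who studies the action of $\Aff(X)$ on homology modulo $2$. This action carries the same information as $G(X)$. To go beyond the horizontal and vertical twists he distinguishes cases, passes between L-shaped surfaces known to share an orbit, and handles one square-tiled surface by hand. The twist that we use for $q = 2$ in Proposition~\ref{prop:split} already appears there. For homology modulo odd primes, see Freedman--Lucas~\cite{FL}.

Reducing real multiplication modulo $2$ is an old idea. It underlies McMullen's spin invariant, and the three cases above also govern the number of components of a Humbert surface at level $2$ (see \cite{Gru}). Our graph is an instance of Seidel's correspondence between two-graphs and even graphs on an odd number of vertices \cite{Sei}. Section~\ref{sec:cylinders} reproves, in terms of areas, the elementary facts on prototypes, butterfly moves and reduced prototypes from \cite[Sections~3, 7 and~8]{McM05}. The symmetric cross of Section~\ref{sec:proof} is also well known \cite{McM03,HL}. Our contributions are the use of the graph for a uniform upper bound, and the argument of Section~\ref{sec:split}, which makes the classification theorem unnecessary.

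\subsection*{Strategy of the proof}
A minimality argument presents $X$ as an L-shaped surface. Its horizontal and vertical twists generate a group of order $8$, $10$ or $6$. The graph places $G(X)$ in a group of order $8$, $10$ or $12$. Thus a single permutation is missing, and only when $D \modn{8} 1$. We show that either a twist supplies it, or the two arms of the L have equal length, in which case a quarter turn supplies it.

\subsection*{Structure of the paper}
Section~\ref{sec:background} states the standard facts that we use. Section~\ref{sec:cylinders} constructs the L-shaped surface, and Section~\ref{sec:twists} computes the action of twists. The graph is defined in Section~\ref{sec:graph}. Section~\ref{sec:split} deals with $D \modn{8} 1$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Background}\label{sec:background}

Throughout, $X \in \H(2)$ is a Veech surface of discriminant $D$. The action of $\GL^+(2,\RR)$ changes neither $D$ nor $G(X)$, so we assume that \emph{$X$ has area $\sqrt{D}$}. Let $H = H_1(X;\ZZ)$, with intersection form $\langle\cdot,\cdot\rangle$. For $x,y \in H$ we put
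\[
\hol x = \int_x \omega \in \RR^2
\qquad\text{and}\qquad
x \wedge y = \det(\hol x, \hol y).
\]
Both $\langle\cdot,\cdot\rangle$ and $\wedge$ are invariant under $\Aff(X)$.

\subsection*{Cylinder decompositions}
In the direction of any saddle connection, $X$ decomposes into cylinders \cite{Vee}. In $\H(2)$ there are one or two of them, arranged as follows \cite{HL,McM05}. If there are two, the shorter one $C$ is \emph{simple}, meaning that each of its sides is a single saddle connection. The other is not simple, and we call it the \emph{long cylinder} of $C$. Removing $C$ and gluing the two exposed saddle connections together gives a flat torus $E$. The seam, or \emph{slit}, is a proper segment of a closed geodesic of $E$. If there is only one cylinder, then each saddle connection on its bottom reappears on its top, and the parallelogram spanned by the two copies is a simple cylinder in another direction. In particular, $X$ always has a simple cylinder.

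\subsection*{Weierstrass points and homology modulo 2}
The hyperelliptic involution $\iota$ commutes with $\Aff(X)$. On the sphere $X/\iota$, join the image of the zero to that of $w_i$ by a simple arc avoiding the other branch points. Its preimage is a closed curve whose class $s_i \in H/2H$ does not depend on the arc. Hence $\Aff(X)$ permutes the $s_i$ as it permutes the $w_i$. By the classical description of $2$-torsion on a hyperelliptic Jacobian \cite[Chapter~IIIa]{Mum}, the $s_i$ span $H/2H$ and satisfy
\begin{equation}\label{eq:mod2}
s_1 + \dots + s_5 = 0
\qquad\text{and}\qquad
\langle s_i,s_j\rangle = 1 \quad (i \neq j),
\end{equation}
with no other linear relation.

Each open cylinder contains exactly two Weierstrass points $w_i$ and $w_j$, which are antipodal on its middle closed geodesic, the \emph{core curve} \cite{HL}. This curve is the preimage of an arc between the corresponding branch points, so its class modulo $2$ is $s_i + s_j$. That class therefore determines the pair $\{i,j\}$.

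\subsection*{The discriminant}
That $X$ has discriminant $D$ means that the quadratic order $\O_D = \ZZ[T]$ is a proper self-adjoint ring of endomorphisms of the Jacobian, with $\omega$ as an eigenform \cite{McM05}. Here $D$ may be a square. Thus $T$ acts on $H$, is self-adjoint for $\langle\cdot,\cdot\rangle$, and satisfies a monic quadratic equation of discriminant $D$. Moreover, $\hol \circ\, T$ is a multiple of $\hol$, and properness says that $T$ is not congruent to a scalar modulo any $m \geq 2$. We only need the following consequence.

\begin{lem}\label{lem:form}
There is $\theta \in \RR$ such that the alternating form
\[
\Phi(x,y) = x \wedge y + \theta\langle x,y\rangle
\]
is integer-valued on $H$ and is not congruent to a multiple of $\langle\cdot,\cdot\rangle$ modulo any $m \geq 2$.
\end{lem}

\begin{proof}
Replacing $T$ by $-T$ if necessary, we may assume that its equation has roots $\theta$ and $\theta + \sqrt{D}$, and that $\hol \circ\, T = (\theta + \sqrt{D})\hol$. Let $K$ be the kernel of $\hol$ on $H \otimes \RR$. The plane $K^\perp$ is Poincaré dual to the span of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, whose product is the area $\sqrt{D}$. Hence $H \otimes \RR = K \oplus K^\perp$, and $x \wedge y = \sqrt{D}\,\langle x,y\rangle$ on $K^\perp$.

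The map $T$ preserves $K$, hence also $K^\perp$, and it equals $\theta + \sqrt{D}$ on $K^\perp$. Self-adjointness gives $\langle Tx,x\rangle = 0$, so $T$ is a scalar on the symplectic plane $K$. This scalar is $\theta$, since $T$ itself is not a scalar. Therefore $\Phi(x,y) = \langle Tx,y\rangle$. Both assertions follow, as the intersection form is unimodular.
\end{proof}

\section{Simple cylinders in \texorpdfstring{$\H(2)$}{H(2)}}\label{sec:cylinders}

In this section we attach integers to each simple cylinder, and we use them to put $X$ in an L shape.

\subsection{Prototypes}
Let $C$ be a simple cylinder and $E$ the associated torus. Let $\gamma \in H$ be the class of the core curve of $C$, and $\delta$ the class of a saddle connection crossing $C$, with $\langle\gamma,\delta\rangle = 1$. The curves of $E$ that avoid the slit span a rank two sublattice $\Lambda \subset H$, and $H$ is the orthogonal sum of $\ZZ\gamma + \ZZ\delta$ and $\Lambda$. Choose a basis $v,u$ of $\Lambda$ with $\langle v,u\rangle = 1$, where $v$ is the core curve of the long cylinder and $\hol\gamma = t\hol v$ with $0 < t < 1$.

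The areas of $C$ and of its long cylinder are $\lambda = \gamma\wedge\delta$ and $\mu = v \wedge u$. Set
\[
a = u \wedge \delta, \qquad b = v \wedge \delta, \qquad c = \gamma \wedge u, \qquad e = \lambda - \mu.
\]
These are integers: $a$, $b$ and $c$ are values of $\Phi$, and $e = \Phi(\gamma,\delta) - \Phi(v,u)$. Since $b = \lambda/t$, $c = t\mu$ and $\lambda + \mu = \sqrt{D}$, we have
\begin{equation}\label{eq:proto}
bc = \lambda\mu, \qquad 0 < c < \mu, \qquad D = e^2 + 4bc.
\end{equation}
Note that $c$ is the positive generator of the group $\gamma \wedge \Lambda$. We mark the data of other simple cylinders $C'$ and $C''$ with primes.

\subsection{Butterfly moves}

\begin{lem}\label{lem:move}
Let $p,q$ be coprime integers with $0 < qc < \mu$; this inequality always holds for $q = 1$. Then $pv + qu$ is the class of the core curve of a simple cylinder $C'$ disjoint from $C$, and
\[
\lambda' = \mu - qc, \qquad \mu' = \lambda + qc, \qquad c' = \gcd(qc,\, pb + qa).
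\]
If $c' = qc$, then $b' = b/q - e - qc$.
\end{lem}

\begin{proof}
Let $y = pv + qu$, so that $\gamma \wedge y = qc$. The torus $E$ is foliated by closed geodesics of class $y$. Since $qc < \mu$, each of them meets the slit at most once. Those that meet it sweep out a parallelogram with sides $\hol\gamma$ and $\hol y$, of area $qc$. The others form a simple cylinder $C'$ of area $\mu - qc$.

The torus $E'$ consists of this parallelogram stacked on $C$, so $\Lambda'$ is spanned by $\gamma$ and $y + \delta$. Hence $c' = \gcd(y \wedge \gamma,\, y \wedge \delta) = \gcd(qc,\, pb + qa)$. Finally, \eqref{eq:proto} gives $b'c' = (\mu - qc)(\lambda + qc) = bc - qce - q^2c^2$.
\end{proof}

\subsection{L-shaped surfaces}
For $A,B > 1$, let $\modelL(A,B)$ be the polygon
\[
([0,A]\times[0,1]) \cup ([0,1]\times[0,B])
\]
with opposite sides glued by horizontal and vertical translations (Figure~\ref{fig:L}).

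\begin{lem}\label{lem:L}
Some simple cylinder of $X$ has $c = 1$. For any such cylinder, the surface $\modelL(\mu,\lambda+1)$ lies in the $\SL(2,\RR)$-orbit of $X$.
\end{lem}

\begin{proof}
Choose $C$ with $c$ minimal. Lemma~\ref{lem:move}, applied to $u$ and to $v + u$, gives cylinders with $c' = \gcd(c,a)$ and $c' = \gcd(c,a+b)$. By minimality, $c$ divides $a$ and $b$. The new cylinders are then minimal too, so for the same reason $c$ divides $b' = b - e - c$. Thus $c$ divides $e$. On pairs from the basis $\gamma,\delta,v,u$, the form
\[
x \wedge y - \lambda\langle x,y\rangle = \Phi(x,y) - \Phi(\gamma,\delta)\langle x,y\rangle
\]
takes only the values $0,\pm a,\pm b,\pm c,\pm e$. It therefore vanishes modulo $c$, and Lemma~\ref{lem:form} forces $c = 1$.

Now let $c = 1$. Replacing $\delta$ by $\delta + a\gamma$ makes $a = 0$. Since $\gamma \wedge u = 1$, an element of $\SL(2,\RR)$ takes $\hol\gamma$ and $\hol u$ to $(1,0)$ and $(0,1)$. It takes $\hol v$ and $\hol\delta$ to $(\mu,0)$ and $(0,\lambda)$, so it takes $X$ to $\modelL(\mu,\lambda+1)$.
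\end{proof}

From now on, $X = \modelL(A,B)$ with $A = \mu$ and $B = \lambda + 1$ as in Lemma~\ref{lem:L}. The involution $\iota$ rotates each of the three rectangles in Figure~\ref{fig:L} about its centre. We let $w_1$, $w_2$ and $w_3$ be the centres of the corner square, the right rectangle and the top rectangle. We let $w_4$ be the midpoint of the horizontal side of the right rectangle, and $w_5$ the midpoint of the vertical side of the top one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0) -- (3.4,0) -- (3.4,1) -- (1,1) -- (1,2.6) -- (0,2.6) -- cycle;
\draw[dashed] (1,0) -- (1,1) -- (0,1);
\fill (0.5,0.5) circle (1.4pt) node[above] {$w_1$};
\fill (2.2,0.5) circle (1.4pt) node[right] {$w_2$};
\fill (0.5,1.8) circle (1.4pt) node[above] {$w_3$};
\fill (2.2,0) circle (1.4pt) node[below] {$w_4$};
\fill (2.2,1) circle (1.4pt) node[above] {$w_4$};
\fill (0,1.8) circle (1.4pt) node[left] {$w_5$};
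\fill (1,1.8) circle (1.4pt) node[right] {$w_5$};
\node[below] at (3.4,0) {$A$};
\node[left] at (0,2.6) {$B$};
\begin{scope}[shift={(6.5,1.3)}]
\draw[thick] (1.3,-0.5) -- (1.3,0.5) -- (0.5,0.5) -- (0.5,1.3) -- (-0.5,1.3) -- (-0.5,0.5) -- (-1.3,0.5) -- (-1.3,-0.5) -- (-0.5,-0.5) -- (-0.5,-1.3) -- (0.5,-1.3) -- (0.5,-0.5) -- cycle;
\draw[dashed] (-0.5,-0.5) rectangle (0.5,0.5);
\fill (0,0) circle (1.4pt) node[above] {$w_1$};
\end{scope}
\end{tikzpicture}
\caption{The surface $\modelL(A,B)$ (left), and $\modelL(A,A)$ recut as a cross (right).}
\label{fig:L}
\end{figure}

\section{Action of twists}\label{sec:twists}

In this section we obtain a dihedral subgroup of $G(X)$, following \cite[Section~4]{GP21}.

\begin{lem}\label{lem:twist}
Let $C$ be a simple cylinder and $g = \gcd(b,c)$. There is an affine multitwist, the \emph{twist of $C$}, that performs $b/g$ Dehn twists in $C$ and $c/g$ in its long cylinder. It exchanges the two Weierstrass points of either cylinder if the corresponding number is odd, and it fixes them otherwise.
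\end{lem}

\begin{proof}
In a cylinder of circumference $\ell$ and area $S$, the shear with parameter $k\ell^2/S$ performs $k$ Dehn twists. It fixes the boundary and rotates the core curve by $k$ half-turns. Since $b\,|\hol\gamma|^2/\lambda = t\,|\hol v|^2 = c\,|\hol v|^2/\mu$, the two shears in the statement have the same derivative.
\end{proof}

\begin{prop}\label{prop:lower}
The horizontal and vertical twists of $X$ generate a subgroup of $G(X)$ that has order $8$ if $D \modn{4} 0$, has order $10$ if $D \modn{8} 5$, and equals $\Sym(\{1,2,3\})$ if $D \modn{8} 1$.
\end{prop}

\begin{proof}
The horizontal and vertical simple cylinders both have $c = 1$. By \eqref{eq:proto}, their $b$-parameters are
\[
b_{\mathrm h} = A(B-1) \qquad\text{and}\qquad b_{\mathrm v} = B(A-1) = b_{\mathrm h} - e - 1,
\]
where $e = B - 1 - A$ and $D = e^2 + 4b_{\mathrm h}$. By Lemma~\ref{lem:twist}, their twists induce the involutions
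\[
\tau_{\mathrm h} = (1\;2)(3\;5)^{b_{\mathrm h}}
\qquad\text{and}\qquad
\tau_{\mathrm v} = (1\;3)(2\;4)^{b_{\mathrm v}}.
\]
If $D \modn{4} 0$, exactly one exponent is odd and $\tau_{\mathrm h}\tau_{\mathrm v}$ is a $4$-cycle. If $D \modn{8} 5$, both are odd and $\tau_{\mathrm h}\tau_{\mathrm v}$ is a $5$-cycle. If $D \modn{8} 1$, both are even.
\end{proof}

\section{Restrictions from the area form}\label{sec:graph}

In this section we bound $G(X)$ from above, for all discriminants at once.

\begin{prop}\label{prop:graph}
The group $G(X)$ preserves a graph $\Gamma$ on $\{1,\dots,5\}$ whose edges form a single cycle of length $3$, $4$ or $5$. Accordingly, $\Aut(\Gamma)$ is $\Sym_3\times\Sym_2$, $\Dih_4$ or $\Dih_5$, of order $12$, $8$ or $10$.
\end{prop}

\begin{proof}
Join $i$ to $j$ when $\Phi(s_i,s_j) \modn{2} 1$. This defines a graph because $\Phi$ is alternating, and $G(X)$ preserves it because $\Aff(X)$ preserves $\Phi$. By \eqref{eq:mod2}, the degree of $i$ is congruent to $\Phi(s_i, s_1 + \dots + s_5) = 0$ modulo $2$. The graph is neither empty nor complete, for otherwise $\Phi$ would be congruent to $0$ or to $\langle\cdot,\cdot\rangle$ modulo $2$, contrary to Lemma~\ref{lem:form}.

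The complementary graph is also invariant, nonempty and of even degrees. Let $\Gamma$ be one of the two with at most five edges. The edges of a graph with even degrees split into cycles, each of length at least three, so $\Gamma$ has room for only one.
\end{proof}

\section{Discriminants congruent to 1 modulo 8}\label{sec:split}

In this section we look for a twist that moves $w_4$ or $w_5$.

\begin{prop}\label{prop:split}
Let $D \modn{8} 1$, and suppose that the twist of every simple cylinder fixes $w_4$ and $w_5$. Then $A = B$, and $b_{\mathrm h} = 2q^2$ for some $q \in \{1,2,4,\dots\}$.
\end{prop}

\begin{proof}
Let $C$ be the horizontal simple cylinder. It has $a = 0$, $c = 1$ and $\mu = A$. Moreover, $e$ is odd and $b = b_{\mathrm h}$ is even. We first prove by induction that
\begin{equation}\label{eq:divides}
2q^2 \text{ divides } b \quad\text{for every } q \in \{1,2,4,\dots\} \text{ with } q < A.
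\end{equation}

This holds for $q = 1$. Let $q \geq 2$. By induction $q^2/2$ divides $b$, so $q$ divides $b$. Lemma~\ref{lem:move} gives a simple cylinder $C'$ with core curve $v + qu$ and
\[
\lambda' = \mu - q, \qquad \mu' = \lambda + q, \qquad c' = q, \qquad b' = b/q - e - q.
\]
Since $v + qu \modn{2} v$, this cylinder contains $w_1$ and $w_2$. Any cylinder disjoint from $C'$ thus contains two of $w_3,w_4,w_5$, and so contains $w_4$ or $w_5$. By hypothesis, \emph{the twist in its direction twists it an even number of times}. We use this twice.

First, $b'$ is odd. For $q \geq 4$ this holds because $b/q$ is even. For $q = 2$ it holds because the long cylinder of $C'$ is twisted $2/\gcd(b',2)$ times.

Second, as $b'$ is odd, we can choose $p$ such that $q$ divides $pb' + a'$. Lemma~\ref{lem:move}, applied to $C'$ and $pv' + u'$, gives a simple cylinder $C''$ disjoint from $C'$ with $c'' = q$, $\lambda'' = \lambda$ and $\mu'' = \mu$. By \eqref{eq:proto}, $b'' = b/q$. The cylinder $C''$ is twisted $b''/\gcd(b'',q)$ times. This number is even and $q$ is a power of two, so $2q$ divides $b''$. This proves \eqref{eq:divides}.

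Reflection in the diagonal exchanges $A$ with $B$, $b_{\mathrm h}$ with $b_{\mathrm v}$, and $w_4$ with $w_5$. So $2q^2$ also divides $b_{\mathrm v}$ whenever $q < B$, and we may assume that $A \geq B$. Take the power of two $q$ with $q < A \leq 2q$. Both $b_{\mathrm h} = A(B-1)$ and $b_{\mathrm v} = B(A-1)$ are positive and smaller than $A^2 \leq 4q^2$. Hence \eqref{eq:divides} gives $b_{\mathrm h} = 2q^2$. It follows that $B - 1 = 2q^2/A \geq q$, so $q < B$ and $b_{\mathrm v} = 2q^2$ as well. Therefore $A - B = b_{\mathrm v} - b_{\mathrm h} = 0$.
\end{proof}

\section{Determination of the permutation groups}\label{sec:proof}

We now combine the three propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:graph}, $G(X)$ is a subgroup of $\Aut(\Gamma)$, which has order $8$, $10$ or $12$. If $D \modn{4} 0$, then $8$ divides $|G(X)|$ by Proposition~\ref{prop:lower}, so $G(X) = \Aut(\Gamma) \cong \Dih_4$. If $D \modn{8} 5$, then $10$ divides $|G(X)|$, so $G(X) = \Aut(\Gamma) \cong \Dih_5$.

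Let $D \modn{8} 1$. Then $G(X)$ contains $\Sym(\{1,2,3\})$, so $\Gamma$ is the triangle on $\{1,2,3\}$ and
\[
\Sym(\{1,2,3\}) \leqslant G(X) \leqslant \Sym(\{1,2,3\}) \times \Sym(\{4,5\}).
\]
It suffices to find an affine map that moves $w_4$ or $w_5$. If no twist does, then $A = B$ by Proposition~\ref{prop:split}. In that case, cut off the outer half of each arm of the L and reglue it to the opposite side of the corner square. This presents $X$ as a cross with four equal arms and opposite sides glued (Figure~\ref{fig:L}). The quarter turn about $w_1$ respects the gluings, so it belongs to $\Aff(X)$. It takes the horizontal simple cylinder to the vertical one, hence $\{w_3,w_5\}$ to $\{w_2,w_4\}$. In particular, it moves $w_5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The proof above uses only twists, except possibly when $A = B$ and $A(A-1) = 2q^2$ with $q$ a power of two.

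If $q \geq 2$, then $A > 3$. Lemma~\ref{lem:move}, applied to the horizontal simple cylinder and $v + 3u$, gives a simple cylinder with $c' = \gcd(3,2q^2) = 1$. By Lemma~\ref{lem:L}, we may run the proof on $\modelL(\mu',\lambda'+1) = \modelL(A+2,A-2)$ instead. Its arms are unequal, so only twists are used.

If $q = 1$, then $X = \modelL(2,2)$ consists of three unit squares. The direction of slope one has a single cylinder, whose core curve passes through $w_4 = (3/2,0)$ and $w_5 = (1,3/2)$. One Dehn twist in this cylinder exchanges them.
\end{proof}

\end{document}
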